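# Backstepping on arbitrary Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct backstepping transformations for reaction–diffusion equations on every bounded Lipschitz domain in $\mathbb R^d$, $d\ge2$, with any bounded reaction coefficient. A static, bounded boundary feedback makes the equation similar to the heat equation with any prescribed damping. More generally, it can assign any spectrum at bounded distance from the Dirichlet spectrum, with arbitrary multiplicities. When only part of the boundary is actuated, we give a necessary and sufficient condition for the existence of transformations with the smoothing property of the one-dimensional ones.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$, $d\ge 2$, be a bounded connected Lipschitz domain with outer normal $\nu$. Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. Set
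$$H=L^2(\Omega),\quad U=L^2(\Gamma),\quad D=\{w\in H^1_0(\Omega):\Delta w\in H\},\quad Cw=\partial_\nu w|_\Gamma .$$
The space $D$ carries the graph norm. Inner products are linear in the first variable.

For $q\in L^\infty(\Omega;\mathbb C)$ and a bounded feedback $K:H\to U$, consider
$$u_t=\Delta u-qu\ \text{ in }\Omega,\qquad u=Ku\ \text{ on }\Gamma,\qquad u=0\ \text{ on }\partial\Omega\setminus\Gamma. \tag{1}$$
As usual for $L^2$ Dirichlet data, (1) is defined by transposition. It reads $u_t=-\mathcal A_{q,K}u$, where, for $u,f\in H$, the relation $\mathcal A_{q,K}u=f$ means
$$\langle f,w\rangle=\langle u,(-\Delta+\bar q)w\rangle+\langle Ku,Cw\rangle\qquad\text{for all }w\in D. \tag{2}$$

A **target** is an operator $A_P=-\Delta+P$ on $D$, with $P$ bounded on $H$, that has an orthonormal basis of eigenvectors. For instance, $P$ may be any complex constant or any real bounded potential.

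A **backstepping pair** for $(q,P)$ consists of a bounded invertible $T:H\to H$ and a bounded $K:H\to U$ such that
$$\mathcal A_{q,K}=T^{-1}A_PT,$$
with equality of domains. Thus $w=Tu$ maps (1) to $w_t=\Delta w-Pw$, $w|_{\partial\Omega}=0$.

Call $\{\mu\in\mathbb C:n^2\le\operatorname{Re}\mu<(n+1)^2\}$ the $n$-th *window*, and let $\Pi_n$ be the corresponding spectral projection of the target. We call the pair **regular** if
$$\|(T-I)\Pi_n\|+\|K\Pi_n\|=O(1/n).$$
This implies that $T-I$ and $K$ are compact. The classical Volterra transformations on an interval are regular, as one integration by parts shows.

### Previous results

On an interval, backstepping pairs for the damped heat target are classical [18]. Their existence on general domains has remained open. The 2026 survey [23, §7.5] states that "a general theory for multi-dimensional backstepping that does not rely on dimensional reduction or special geometric properties would represent a significant breakthrough". To my knowledge, the best results are the following.

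* **Special geometries.** Transformations are known on parallelepipeds [15], and on balls with constant [24] or analytic radial [25] coefficients. Belhadjoudja [2] applies the one-dimensional kernel along parallel lines in certain domains bounded by graphs. These constructions all reduce to one dimension.
* **Domain extension.** Vazquez [22] stabilizes the equation on any Lipschitz domain by embedding it in a domain where a design is already known. The controller is dynamic: it simulates a second PDE in the gap. No transformation on $\Omega$ is obtained.
* **Finitely many modes.** Boulard and Hayat [4] prove feedback equivalence in any dimension, for targets that move only finitely many eigenvalues.
* **Shifting the whole spectrum.** Fredholm backstepping [5, 6] does this. Its most general forms [8, 10] require finitely many inputs, bounded multiplicities, and separated eigenvalues growing like $n^\alpha$ with $\alpha>1$. The Laplacian has $\alpha=2/d\le1$. Sun's pole placement theorem [19] likewise concerns separated spectra.

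Stabilization of (1), without equivalence to a prescribed target, is classical [20]. For skew-adjoint systems, Gramian feedbacks [12, 21] shift the spectrum perpendicularly to the axis that carries it. They rely on a positivity that is absent for the heat equation, where the shift is along that axis.

### New results

**Theorem 1.** *Let $\Gamma=\partial\Omega$. For every $q\in L^\infty(\Omega;\mathbb C)$ and every target $A_P$, there is a regular backstepping pair.*

Taking $P=c$ maps (1) to $w_t=\Delta w-cw$. There are no exceptional values of $c$.

Theorem 1 is also a pole placement theorem. Let $(\lambda_n,e_n)$ be the Dirichlet eigenpairs, and let $(\sigma_n)$ be any complex sequence with $\sup_n|\sigma_n-\lambda_n|<\infty$. Taking $Pe_n=(\sigma_n-\lambda_n)e_n$ gives a closed loop with eigenvalues $\sigma_n$ and a Riesz basis of eigenfunctions. This is false for $d=1$, where eigenspaces have dimension at most two.

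For general $\Gamma$, consider the following condition: there are $c,k_0>0$ such that
$$k\|w\|\le c\big(\|(\Delta+k^2)w\|+\|Cw\|\big)\qquad(w\in D,\ k\ge k_0). \tag{H}$$
This is the frequency-domain form of exact observability of the *wave* equation from $\Gamma$ (see [17]). On smooth domains it holds under the geometric control condition of [1]. Our proofs use neither fact. Lemma 4 verifies (H) directly whenever $\Gamma\supset\{x:(x-x_0)\cdot\nu>0\}$ for some $x_0$.

**Theorem 2.** *Let $q\in L^\infty(\Omega;\mathbb R)$. The following are equivalent.*

*(a) Condition (H) holds.*

*(b) For every $\lambda\in\mathbb C$ there is a regular backstepping pair for $(q,q+\lambda)$.*

*(c) There is such a pair for one $\lambda\ne0$.*

*Moreover, under (H), a regular pair exists for every $q\in L^\infty(\Omega;\mathbb C)$ and every target whose number of distinct eigenvalues per window is unbounded.*

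The last condition holds, for example, when the target has simple spectrum. In both theorems, if $q$ is real and $P$ preserves real functions, then $T$ and $K$ can be chosen to preserve real functions.

Non-regular pairs can exist when (H) fails, as on a rectangle actuated on one side. However, some geometric condition is needed even for those, although the heat equation on a smooth domain is null controllable from any $\Gamma$ [13].

**Proposition 3.** *Let $\Omega=\{1<|x|<2\}\subset\mathbb R^2$ and $\Gamma=\{|x|=1\}$. For almost every real $\lambda$ there is no backstepping pair for $(0,\lambda)$, regular or not.*

### Method

We start from the idea that Coron, Hayat, Xiang and Zhang use for the water tank [5]: solve the intertwining equation along an eigenbasis, and use controllability to show that the resulting family is a Riesz basis. Here we work with spectral clusters of unbounded dimension in place of single modes.

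In [5] the equation is made linear by the normalization $TB=B$, where $B$ is the control operator. We do not impose this normalization. Instead we solve for $T^{-1}$, as in finite-dimensional pole placement by Sylvester's equation [3]. Our transformations are of Fredholm type, and we do not claim that they are Volterra.

The main difficulty is invertibility. A rank-one exchange argument, in the spirit of Rado's theorem on independent transversals, shows that if no solution is invertible, then a single finite-dimensional space of boundary fluxes constrains every eigenspace (§4). We exclude this by an index count (§5), by counting eigenvalues (§6), or by translation invariance (§7).

## 2. Notation and boundary estimates

Adding the same real constant to $q$ and $P$ changes neither the backstepping pairs nor their regularity. We therefore assume that all target eigenvalues have real part at least $1$. We work with the adjoint operators
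$$A=A_P^*,\qquad L=-\Delta+\bar q,\qquad V=L-A .$$
Both $A$ and $L$ have domain $D$, and $V$ is bounded.

Let $\Sigma$ be the set of eigenvalues of $A$. For $\mu\in\Sigma$, let $E_\mu$ be the eigenspace, $\pi_\mu$ its orthogonal projection, and $k_\mu=\sqrt{\operatorname{Re}\mu}$. Then $H=\bigoplus E_\mu$ and $|\operatorname{Im}\mu|\le\|P\|$.

Let $\Lambda$ be the self-adjoint operator equal to $k_\mu$ on $E_\mu$, so that $\Lambda^2=-\Delta+(P+P^*)/2$. The operators $-\Delta,\Lambda^2,A,L$ differ by bounded operators, and $\|\nabla w\|\lesssim\|\Lambda w\|$.

We use three standard facts about bounded Lipschitz domains.

1. The normal derivative is bounded from $D$ to $L^2(\partial\Omega)$ (Nečas; see [14, Theorem 4.24]).
2. There is a smooth real vector field $\beta$ with $\beta\cdot\nu\ge c>0$ a.e. on $\partial\Omega$ [9, Lemma 1.5.1.9].
3. For every smooth real vector field $\beta$ and all $u,w\in D$, Rellich's identity holds:
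$$\int_{\partial\Omega}(\beta\cdot\nu)\,\partial_\nu u\,\overline{\partial_\nu w}
=\langle\Delta u,\beta\cdot\nabla w\rangle+\langle\beta\cdot\nabla u,\Delta w\rangle
+\sum_{i,j}\int_\Omega(\partial_i\beta_j+\partial_j\beta_i-\delta_{ij}\operatorname{div}\beta)\,\partial_iu\,\overline{\partial_jw}. \tag{3}$$

On Lipschitz domains, (3) follows from the divergence theorem and the density theorem of [7]; see also [16].

**Lemma 4.**

*(a) If $w\in D$, $z\in\mathbb C$, $Lw=zw$ and $Cw=0$, then $w=0$.*

*(b) For $k\ge1$, $w\in D$ and $\rho=\|(\Delta+k^2)w\|$,*
$$\|Cw\|^2\lesssim k^2\|w\|^2+k\rho\|w\|+\rho^2/k. \tag{4}$$
*The same holds with $\rho=\|(\Lambda^2-k^2)w\|$. When $k=k_\mu$, it also holds with $\rho=\|(A-\mu)w\|$ or $\rho=\|(L-\mu)w\|$. In particular, $\|C\varphi\|\lesssim k_\mu\|\varphi\|$ on $E_\mu$.*

*(c) Condition (H) holds if $(x-x_0)\cdot\nu\le0$ a.e. on $\partial\Omega\setminus\Gamma$ for some $x_0$. In particular, it holds for $\Gamma=\partial\Omega$.*

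*(d) Assume (H). The operators $R_\mu w=((L-\mu)w,Cw)$ from $D$ to $H\oplus U$ have closed range, and for some $c_0>0$,*
$$k_\mu\|w\|\le c_0\|R_\mu w\|\qquad(w\in D,\ \mu\in\Sigma). \tag{5}$$

*Proof.* (a) Extend $w$ by zero into a small ball centred on $\Gamma$ that meets $\partial\Omega$ only in $\Gamma$. Both Cauchy data vanish on $\Gamma$, so the extension solves an equation $\Delta w=aw$ with $a$ bounded. It vanishes on an open set. By unique continuation [11, §17.2], it vanishes identically.

(b), (c) Put $f=-\Delta w-k^2w$. Then $\|\nabla w\|^2=k^2\|w\|^2+\operatorname{Re}\langle f,w\rangle$, so $\|\nabla w\|\le k\|w\|+\rho/k$. Also
$$2\operatorname{Re}\langle\Delta w,\beta\cdot\nabla w\rangle=k^2\int_\Omega(\operatorname{div}\beta)|w|^2-2\operatorname{Re}\langle f,\beta\cdot\nabla w\rangle.$$
Taking $u=w$ and the transversal field in (3) gives (4). The variants follow because they change $\rho$ by $O(\|w\|)$.

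Taking $\beta=x-x_0$ instead gives
$$\int_{\partial\Omega}(\beta\cdot\nu)|\partial_\nu w|^2=2k^2\|w\|^2+(2-d)\operatorname{Re}\langle f,w\rangle-2\operatorname{Re}\langle f,\beta\cdot\nabla w\rangle .$$
Under the hypothesis of (c), this yields $k^2\|w\|^2\lesssim\|Cw\|^2+k\rho\|w\|+\rho^2$, and (H) follows.

(d) We have $\|(\Delta+k_\mu^2)w\|\le\|(L-\mu)w\|+O(\|w\|)$. So (H) gives (5) for all but finitely many $\mu$. For each remaining $\mu$, the operator $L-\mu:D\to H$ is Fredholm and $C$ is injective on its kernel, so $R_\mu$ is bounded below. Finally, (5) implies that $\|R_\mu w\|$ controls the graph norm of $w$, so the range is closed. ∎

**In §§3–7 we assume (H).** The eigenvalues in the $n$-th window lie in a rectangle with sides $2n+1$ and $2\|P\|$. We can therefore partition them into *clusters* of diameter at most $n/(2c_0)$, with a number of clusters bounded independently of $n$. Enumerate all the clusters by $j$. Let $Q_j$ be the spectral projection of the $j$-th cluster, and choose an eigenvalue $\mu_j$ in it.

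## 3. The kernel equation

Let $\mathcal W$ be the set of pairs of bounded operators $W=I+X:H\to H$ and $N:U\to H$ such that
$$W(D)\subset D,\qquad AW=WL+NC\quad\text{on }D, \tag{6}$$
$$\sup_{n\ge1}\ n\big(\|\Pi_nX\|+\|\Pi_nN\|\big)<\infty. \tag{7}$$

The $\Pi_n$ have orthogonal ranges and $\sum n^{-2}<\infty$. Hence $X$ and $N$ are compact, and the norm in (7) dominates their operator norms. Since $A$ is closed, $\mathcal W$ is a closed affine subspace of the Banach space defined by (7).

**Lemma 5.** *$\mathcal W$ is nonempty.*

*Proof.* Consider a cluster $j$ in window $n$. Compose the orthogonal projection onto $\operatorname{Ran}R_{\mu_j}$ with $R_{\mu_j}^{-1}$. By (5), this gives operators $Y_j:H\to H$ and $M_j:U\to H$ with
$$Y_j(L-\mu_j)+M_jC=I\ \text{ on }D,\qquad \|Y_j\|,\|M_j\|\le c_0/n.$$
Put $B_j=(A-\mu_j)Q_j$. Then $\|B_j\|\|Y_j\|\le\frac12$, so we may define
$$\Theta_j=\sum_{l\ge0}B_j^lQ_jVY_j^l,\qquad X_j=-\Theta_jY_j,\qquad N_j=-\Theta_jM_j. \tag{8}$$
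We have $\|\Theta_j\|\le2\|V\|$ and $\Theta_j-B_j\Theta_jY_j=Q_jV$. The operators $X_j,N_j$ take values in $\operatorname{Ran}Q_j$ and have norms $O(1/n)$. On $D$,
$$AX_j-X_jL=B_jX_j-X_j(L-\mu_j)=-B_j\Theta_jY_j+\Theta_j(I-M_jC)=Q_jV+N_jC .$$

By orthogonality of the ranges, the sums $X=\sum X_j$ and $N=\sum N_j$ converge in norm and satisfy (7). Since $A$ is closed, $X(D)\subset D$ and $AX-XL=V+NC$. This is (6). ∎

**Lemma 6.** *If $(W,N)\in\mathcal W$, then $W$ is Fredholm of index zero on both $H$ and $D$. If $f\in H$ and $Wf\in D$, then $f\in D$. In particular, $\ker W\subset D$.*

*Proof.* Both $W$ and $AWA^{-1}=W+(WV+NC)A^{-1}$ are compact perturbations of the identity on $H$. This proves the first claim.

Let $G$ be a complement of $W(D)$ in $D$. The space $W(H)+G$ is closed and contains $D$, so it equals $H$. Therefore
$$\operatorname{codim}W(H)\le\dim G=\dim\ker(W|_D)\le\dim\ker W=\operatorname{codim}W(H).$$
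Equality holds throughout, so $\ker W\subset D$ and $W(H)\cap G=0$. If $Wf\in D$, it follows that $Wf\in W(D)$, and hence $f\in D$. ∎

**Lemma 7.** *If some $(W,N)\in\mathcal W$ has $W$ invertible, then $T=(W^*)^{-1}$ and $K=N^*T$ form a regular backstepping pair. If $q$ and $P$ are real, a real pair exists.*

*Proof.* By Lemma 6, $W(D)=D$. Since $K^*=W^{-1}N$, equation (6) says that $L+K^*C=W^{-1}AW$. By (2), $\mathcal A_{q,K}=(L+K^*C)^*$. Hence $\mathcal A_{q,K}=T^{-1}A_PT$. Regularity follows from (7) and the identities
$$T-I=-TX^*,\qquad K=N^*+N^*(T-I).$$

For real data, $\mathcal W$ is invariant under complex conjugation. It therefore contains
$$\tfrac{1-it}{2}(W,N)+\tfrac{1+it}{2}(\overline W,\overline N)\qquad(t\in\mathbb C).$$
The first component is invertible at $t=i$. By the analytic Fredholm theorem, it is invertible outside a discrete set of $t$. For real $t$ the pair is real. ∎

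## 4. What happens if no solution is invertible

**In §§4–7 we suppose, for a contradiction, that no $(W,N)\in\mathcal W$ has $W$ invertible.** From now on, $W^{-1}(\cdot)$ denotes a preimage.

**Proposition 8.** *There are $(W,N)\in\mathcal W$, with $m=\dim\ker W\ge1$, and a nonempty set $J\subset\Sigma$ with the following properties. Put*
$$E=\bigoplus_{\sigma\notin J}E_\sigma,\qquad Z=W^{-1}(E),\qquad F=C(Z\cap D).$$

*(i) $E\subset\operatorname{Ran}W$.*

*(ii) For $\mu\in J$ and $f\in Z$, there is $w\in D$ with $(L-\mu)w=f$ and $Cw=0$.*

*(iii) For each $g\in Z\cap D$ there is $f_g\in H$ such that, for every $\mu\in J$, some $h_\mu\in D$ satisfies*
$$(L-\mu)h_\mu=f_g,\qquad Ch_\mu=Cg,\qquad Wh_\mu\in E_\mu .$$

*(iv) The dimension $r=\dim F$ satisfies $1\le r<\infty$.*

*Proof.* Let $m\ge1$ be the minimum over $\mathcal W$ of $\dim\ker W=\dim\ker W^*$. Let $\mathcal G\subset\mathcal W$ be the set where it is attained.

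At a point of $\mathcal G$, zero is an isolated eigenvalue of $WW^*$ of multiplicity $m$. Continuity of Riesz projections and minimality of $m$ show that $\mathcal G$ is open, and that the orthogonal projection onto $\ker W^*$ is continuous on $\mathcal G$. Hence the sets
$$O_\mu=\{(W,N)\in\mathcal G:\pi_\mu\ker W^*\ne0\}$$
are open, and their boundaries in $\mathcal G$ are nowhere dense.

By Baire's theorem, we can fix $(W,N)\in\mathcal G$ on none of these boundaries. Let $J=\{\mu:(W,N)\in O_\mu\}$. This set is nonempty, and
$$\text{for each }\sigma\notin J,\text{ some neighbourhood of }(W,N)\text{ is disjoint from }O_\sigma. \tag{9}$$

(i) By the definition of $J$, we have $\ker W^*\perp E$. The range of $W$ is closed, so it contains $E$.

(ii) We must show that $(f,0)\in\operatorname{Ran}R_\mu$. This range is closed, so it suffices to prove $\langle f,y\rangle=0$ whenever $(y,\eta)\in H\oplus U$ satisfies
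$$\langle(L-\mu)w,y\rangle+\langle Cw,\eta\rangle=0\qquad(w\in D). \tag{10}$$

Choose $a\in\ker W^*$ and $\varphi\in E_\mu$ with $\langle a,\varphi\rangle=1$. For real $t$, put
$$W_t=W+t\langle\,\cdot\,,y\rangle\varphi,\qquad N_t=N+t\langle\,\cdot\,,\eta\rangle\varphi .$$
By (10), $(W_t,N_t)\in\mathcal W$. Moreover, $W_t^*=W^*+t\langle\,\cdot\,,\varphi\rangle y$.

If $y\notin\operatorname{Ran}W^*$, then for $t\neq0$ we would have $\ker W_t^*=\ker W^*\cap\varphi^\perp$. This space has dimension $m-1$, contradicting minimality. So $y=W^*b$ for some $b$. Direct substitution gives
$$(1+t\langle b,\varphi\rangle)\,a-tb\in\ker W_t^* .$$

Fix $\sigma\notin J$. For small $t\ne0$, the pair $(W_t,N_t)$ lies in $\mathcal G\setminus O_\sigma$ by (9), so $\pi_\sigma$ annihilates this vector. Since $\pi_\sigma a=0$, we get $\pi_\sigma b=0$. Thus $b\perp E$, and $\langle f,y\rangle=\langle Wf,b\rangle=0$.

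(iii) Since $AWg\in E$, part (i) gives $g_1\in Z$ with $Wg_1=AWg$. Apply (ii) to $f=g_1-\mu g$, and set $h_\mu=g-w$. Then $Ch_\mu=Cg$, and $(L-\mu)h_\mu=Lg-g_1$ is independent of $\mu$. By (6),
$$(A-\mu)Ww=Wf=(A-\mu)Wg,$$
so $Wh_\mu\in E_\mu$.

(iv) Fix $\mu\in J$. By (iii), $F\subset C(W^{-1}(E_\mu))$, which is finite-dimensional.

Suppose that $F=0$. Then $C$ vanishes on $\ker W\subset Z\cap D$, and (6) shows that $\ker W$ is invariant under $L$. So $\ker W$ contains an eigenvector of $L$, contradicting Lemma 4(a). ∎

We keep $W,N,J,Z,F,m,r$ fixed through §7.

## 5. Shifts: proof of Theorem 2, (a)⇒(b)

Here $V=zI$ is scalar. We shall show that $m\le0$.

**Step 1: a subspace of each eigenspace.** For $\mu\in J$, let
$$G_\mu=\{h\in D:Wh\in E_\mu,\ Ch\in F\}.$$
By Proposition 8(iii), $C$ maps $G_\mu$ onto $F$. By (6), the kernel of this map is
$$\{h\in D:Ch=0,\ (L-\mu)h\in\ker W\}.$$
By Proposition 8(ii) and Lemma 4(a), $L-\mu$ maps this kernel bijectively onto $\ker W$. Hence $\dim G_\mu=r+m$. Since $\ker W\subset G_\mu$, the space $E'_\mu=W(G_\mu)$ has dimension $r$, and $W^{-1}(E'_\mu)=G_\mu$.

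For $\mu\notin J$, put $E'_\mu=E_\mu$. Define
$$H'=\bigoplus_{\mu\in\Sigma} E'_\mu\subset\operatorname{Ran}W,\qquad Z'=W^{-1}(H').$$

For every $\mu$ we have $C(W^{-1}(E'_\mu))\subset F$. Finite sums of elements of the spaces $E'_\mu$ are dense in $H'\cap D$. By Lemma 6, the map $W:Z'\cap D\to H'\cap D$ is onto, and hence open. So the preimages of these finite sums are dense in $Z'\cap D$. It follows that $C(Z'\cap D)=F$. Therefore
$$Z'_0=\{g\in Z'\cap D:Cg=0\}$$
has codimension $r$ in $Z'\cap D$.

**Step 2: $\dim\pi_\mu Z'\le r$ for every $\mu\in\Sigma$.** On $Z'_0$, equation (6) gives
$$W(A-\mu)=(A-\mu-z)W .$$
In particular, $A-\mu$ maps $Z'_0$ into $Z'$. The other three maps in this identity are Fredholm:

* $W:Z'\to H'$ has index $m$;
* $W:Z'_0\to H'\cap D$ has index $m-r$;
* $A-\mu-z:H'\cap D\to H'$ has index $0$.

So $A-\mu:Z'_0\to Z'$ has index $-r$. It is injective by Lemma 4(a), so its range has codimension $r$. Since $\pi_\mu$ annihilates this range, the claim follows.

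Consequently, the spaces $S_\mu=\pi_\mu Z'\subset E_\mu$ satisfy $\dim S_\mu\le\dim E'_\mu$ for all $\mu\in\Sigma$.

**Step 3: the index count.** Let $\pi'$ be the orthogonal projection onto $H'$. On $Z'$ we have $\pi'=W-\pi'X$. Since $X$ is compact, $\pi':Z'\to H'$ has index $m$.

On the other hand, $Z'\subset\bigoplus S_\mu$, and $\pi'$ maps $S_\mu$ into $E'_\mu$. Therefore
$$\dim\ker(\pi'|_{Z'})\le\sum_\mu\dim\ker(\pi'|_{S_\mu})\le\sum_\mu\dim(E'_\mu\ominus\pi'S_\mu)\le\dim(H'\ominus\pi'Z').$$
Thus $m\le0$, a contradiction. Lemma 7 now gives (b). ∎

## 6. High frequencies

We return to a general target. Limits in $\mu$ are taken as $k_\mu\to\infty$.

**Lemma 9.**

*(a) For each $v\in F$ there is a bounded family $\varphi_\mu\in E_\mu$, $\mu\in J$, with $C\varphi_\mu/k_\mu\to v$.*

*(b) For $\mu\notin J$, we have $\operatorname{dist}(C\varphi/k_\mu,F)\to0$, uniformly over unit vectors $\varphi\in E_\mu$.*

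*(c) The number of distinct eigenvalues per window is bounded, and $J$ is infinite.*

*Proof.* Write $k=k_\mu$. We first show that, for any sequence with $k\to\infty$ and $u\in D$,
$$\|u\|=O(1),\quad\|(L-\mu)u\|=O(k),\quad Wu\in E_\mu\quad\Longrightarrow\quad\|CWu-Cu\|=o(k). \tag{11}$$
Indeed, $\|(A-\mu)u\|=O(k)$. For fixed $\sigma$ this gives $\|\pi_\sigma u\|=O(k/|\mu-\sigma|)\to0$. So $u\rightharpoonup0$, and $e=Wu-u=Xu$ tends to zero in norm. Also $(A-\mu)e=-(A-\mu)u=O(k)$. Now (4) gives $\|Ce\|^2=o(k^2)$.

(a) Write $v=Cg$ with $g\in Z\cap D$, and take $h_\mu$ from Proposition 8(iii). By (5), $u=kh_\mu$ is bounded. It satisfies $(L-\mu)u=kf_g$ and $Cu=kv$. Apply (11) and set $\varphi_\mu=Wu$.

(b) By Proposition 8(i) and Lemma 6, $\varphi=Wu$ for some $u\in Z\cap D$ with $u\perp\ker W$. Then $\|u\|\lesssim1$ and $Cu\in F$.

Let $s=(L-\mu)u$. By (6), $Ws=-NCu$. For $f\in\ker W$, we have $\langle s,f\rangle=\langle u,L^*f\rangle=O(\|f\|)$. Together these give $\|s\|\lesssim1+\|Cu\|$. By (4),
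$$\|Cu\|^2\lesssim k^2+k(1+\|Cu\|)+(1+\|Cu\|)^2/k .$$
For large $k$ it follows that $\|Cu\|=O(k)$, and so $\|s\|=O(k)$. Now apply (11).

(c) Let $j$ be a cluster in window $n$, and let $\varphi\in\operatorname{Ran}Q_j$. By (5),
$$n\|\varphi\|\le(n/2+c_0\|V\|)\|\varphi\|+c_0\|C\varphi\| .$$
Thus $\|C\varphi\|\ge n\|\varphi\|/(4c_0)$ for large $n$.

It follows that there is no sequence of clusters, with $n\to\infty$, each containing $r+1$ orthonormal vectors $\varphi_i$ with $\operatorname{dist}(C\varphi_i,F)=o(n)$. Otherwise, some unit linear combination $\varphi$ of them would have $C\varphi\perp F$, and hence $\|C\varphi\|=o(n)$.

Every $E_\mu$ contains a unit vector with $\operatorname{dist}(C\varphi,F)=o(k_\mu)$. For $\mu\notin J$ this is (b). For $\mu\in J$, use (a) with $v\ne0$; the norms $\|\varphi_\mu\|$ are eventually bounded below by (4). So all but finitely many clusters contain at most $r$ distinct eigenvalues. This proves the first claim.

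If $J$ were finite, (b) would give $\operatorname{rank}Q_j\le r$ for all but finitely many $j$. Then $\Lambda^2$ would have $O(k)$ eigenvalues below $k^2$, counted with multiplicity. This contradicts Weyl's law, since $d\ge2$. ∎

Lemma 9(c) contradicts the hypothesis of the last assertion of Theorem 2. Together with Lemma 7, this proves that assertion.

## 7. Proof of Theorem 1

Now let $\Gamma=\partial\Omega$, so that (H) holds by Lemma 4(c). Fix $0\ne v\in F$, and take $\varphi_\mu$, $\mu\in J$, from Lemma 9(a). Fix a coordinate direction $i$. We shall prove that
$$\|\partial_i\varphi_\mu\|=o(k_\mu). \tag{12}$$

Apply (3) with the constant unit field in direction $i$. For $\varphi\in E_\mu$, $k=k_\mu$ and $w\in D$, integration by parts gives
$$\big|\langle\partial_i\varphi,(\Lambda^2-k^2)w\rangle+\langle\nu_iC\varphi,Cw\rangle\big|\lesssim\|\varphi\|\big(\|\Lambda w\|+k\|w\|\big). \tag{13}$$
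The right side accounts for the bounded operator $\Delta+\Lambda^2$.

**Step 1: $\nu_iv$ is asymptotically orthogonal to all fluxes.** We claim that
$$\sup\big\{|\langle\nu_iv,C\psi\rangle|:\psi\in E_\sigma,\ \|\psi\|=1\big\}=o(k_\sigma)\qquad(\sigma\in\Sigma). \tag{14}$$

For $\sigma\in J$, (13) gives $\langle\nu_iC\varphi_\sigma,C\psi\rangle=O(k_\sigma)$. Since $C\varphi_\sigma/k_\sigma\to v$ and $\|C\psi\|\lesssim k_\sigma$, we obtain (14) along $J$.

Apply this to the family that Lemma 9(a) attaches to an arbitrary $v'\in F$. Since $J$ is infinite, we get $\langle\nu_iv,v'\rangle=0$. So $\nu_iv\perp F$. Lemma 9(b) now gives (14) outside $J$ as well.

**Step 2: nearby frequencies.** Fix $R\ge1$. Let $\mu\in J$ and $k=k_\mu$. Let $\psi\in E_\sigma$ be a unit vector with $|k_\sigma-k|\le R$. Put
$$\alpha=\langle\partial_i\varphi_\mu,\psi\rangle,\qquad \tau=k_\sigma^2-k^2 .$$
By (13), (14) and Lemma 9(a), $|\tau\alpha|=o(k^2)$, uniformly in $\sigma$ and $\psi$.

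Next, $x_i\varphi_\mu\in D$, and
$$(\Lambda^2-k^2)(x_i\varphi_\mu)=-2\partial_i\varphi_\mu+O(1)\quad\text{in }H .$$
Pairing with $\psi$ gives $|\alpha|\lesssim|\tau|+1$. Since also $|\alpha|=O(k)$, we obtain
$$|\alpha|^2\lesssim|\tau\alpha|+|\alpha|=o(k^2).$$

Thus $\|\pi_\sigma\partial_i\varphi_\mu\|=o(k)$ for these $\sigma$. By Lemma 9(c), their number is bounded for fixed $R$. Hence
$$\|\mathbf 1_{\{|\Lambda-k|\le R\}}\,\partial_i\varphi_\mu\|=o(k).$$

**Step 3: distant frequencies.** Let $\psi$ be a unit vector in the range of $\mathbf 1_{\{|\Lambda-k|>R\}}$. Let $w$ be the solution of $(\Lambda^2-k^2)w=\psi$ in the same range. Then $k\|w\|\le1/R$ and $\|\Lambda w\|\le1/R$. By (4), $\|Cw\|^2\lesssim R^{-1}+k^{-1}$. So (13) gives
$$|\langle\partial_i\varphi_\mu,\psi\rangle|\lesssim k\,(R^{-1}+k^{-1})^{1/2}+1,$$
with a constant independent of $R$.

**Conclusion.** Steps 2 and 3 show that $\limsup\|\partial_i\varphi_\mu\|/k_\mu\lesssim R^{-1/2}$. Letting $R\to\infty$ proves (12), for every $i$.

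But $\|\nabla\varphi_\mu\|^2=(k_\mu^2+O(1))\|\varphi_\mu\|^2$, so $\varphi_\mu\to0$. By (4), $v=\lim C\varphi_\mu/k_\mu=0$, a contradiction. Hence $\mathcal W$ contains a pair with $W$ invertible, and Lemma 7 proves Theorem 1. ∎

**Remark.** The series (8) needs correcting on only finitely many modes. Let $(W_0,N_0)$ be the pair it defines, and let $(W,N)\in\mathcal W$ have $W$ invertible. The pair
$$(W_0,N_0)+\sum_{n\le n_0}\Pi_n(W-W_0,\,N-N_0)$$
belongs to $\mathcal W$. Its first component tends to $W$ in norm, so it is invertible for large $n_0$. The proof gives no bound on $n_0$ or on $\|T\|$.

## 8. Necessity

Let $(T,K)$ be any backstepping pair. Put $W=I+X=(T^{-1})^*$ and $N=WK^*$. By (2),
$$L+K^*C\subset\mathcal A_{q,K}^*=W^{-1}AW,$$
so (6) holds. If the pair is regular, then (7) holds too, because $X^*=-T^{-1}(T-I)$ and $N^*=K+KX^*$.

**End of the proof of Theorem 2.** The implication (b)⇒(c) is trivial. Assume (c). Then $V=zI$ with $z\ne0$, and (6) gives
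$$zw=(A-k^2)Xw-X(L-k^2)w-NCw\qquad(w\in D).$$

Let $0<\delta\le1$, $\Pi=\mathbf 1_{\{|\Lambda-k|\le\delta\}}$ and $\rho=\|(\Delta+k^2)w\|$. By (7), $\|\Pi X\|+\|\Pi N\|\lesssim1/k$. Also $\|(A-k^2)\Pi\|\lesssim\delta k+1$. Applying $\Pi$ to the identity above gives
$$\|\Pi w\|\lesssim(\delta+k^{-1})\|w\|+k^{-1}(\rho+\|Cw\|).$$
The spectral theorem gives
$$\|(I-\Pi)w\|\lesssim(\rho+\|w\|)/(\delta k).$$
The constants do not depend on $\delta$. Fix $\delta$ small, take $k$ large, and absorb the terms in $\|w\|$. This proves (H). ∎

**Proof of Proposition 3.** In polar coordinates $(s,\theta)$, let
$$\varphi_l=(2\pi s)^{-1/2}g(s)e^{il\theta}$$
be the normalized lowest Dirichlet eigenfunction with angular index $l$. Call its eigenvalue $\omega_l$. Then $g>0$ on $(1,2)$, $\|g\|_{L^2(1,2)}=1$, and
$$g''=\Big(\frac{l^2-1/4}{s^2}-\omega_l\Big)g,\qquad g(1)=g(2)=0 .$$

A fixed test function supported in $(1.8,2)$ shows that $\omega_l\le l^2/3$ for large $l$. Hence $g''\ge(l/4)^2g$ on $[1,3/2]$. On that interval, therefore,
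$$g(s)\ge g'(1)\,\frac4l\,\sinh\frac{l(s-1)}4 .$$
The normalization now gives $\|C\varphi_l\|=g'(1)=O(le^{-l/16})$.

Suppose that a pair exists for $(0,\lambda)$. Applying (6) to $\varphi_l$ gives
$$(-\Delta+\lambda-\omega_l)W\varphi_l=NC\varphi_l .$$
Since $W$ is invertible, there is an integer $M\ge|\lambda|$ such that
$$\operatorname{dist}\big(\omega_l-\lambda,\operatorname{spec}(-\Delta)\big)\le M\|C\varphi_l\|\qquad\text{for all }l .$$

Fix $M$. By Weyl's law, the set of $\lambda\in[-M,M]$ satisfying this inequality for a given $l$ has measure $O(l^3e^{-l/16})$. So the set satisfying it for all $l$ is null. Taking the union over $M$ completes the proof. ∎
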